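\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\ip}[2]{\langle #1 \vert #2 \rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Estimating a pure qubit state via local measurements:\\
the collective bound to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Local measurements on $N$ copies of an unknown pure qubit state are known to
match the fidelity of the best collective measurement at order $1/N$. We prove
that they match it to all orders. An explicit scheme, in which the copies are
measured weakly and repeatedly, falls short by at most
$\exp(-\kappa N^{1/5})$ for large $N$. If each copy is measured only once, the
smallest possible gap is of order exactly $1/N^3$, and this order is attained
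with von Neumann measurements.
\end{abstract}

\maketitle

A finite sample of identically prepared quantum systems never reveals their
state exactly. How well the state can be estimated depends on the size of the
sample and on the operations one is able to perform. Even though the copies
are uncorrelated, a collective measurement (CM) can extract more from them
than separate measurements do~\cite{pw,mp}. Separate measurements, on the
other hand, need no interaction among the copies. It is therefore natural to
ask how much accuracy is really lost when only local operations and classical
communication (LOCC) are available.

The basic instance of this question is that of $N$ copies of a pure qubit
state $\ket n$ whose Bloch vector $\vec n$ is uniformly distributed on the
sphere. The largest mean fidelity of any measurement is then
$F_{\rm CM}=(N+1)/(N+2)$~\cite{mp}. Local measurements reproduce the leading
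behavior $1-1/N$~\cite{hayashi,gm}, in contrast to what happens for mixed
states~\cite{mixed}. Bagan, Baig and Mu\~noz-Tapia~\cite{bbm} optimized
adaptive von Neumann measurements for $N\le6$ and derived this behavior from a
two-stage scheme. Random measurements without communication were later found
to share it~\cite{bmm}, and there are first-order optimal schemes in any
dimension~\cite{li,ggg,vargas}. Little is known beyond this order. The
sharpest remainder we are aware of is $O(N^{-5/3})$, obtained
in~\cite{vargas} from an asymptotic analysis of the maximum likelihood
estimator. The Fisher information cannot settle the matter, since for pure
qubits it gives the same optimal cost to local and collective
measurements~\cite{taherpour}.

In this letter we study the gap $\Delta=F_{\rm CM}-F$ between the collective
bound and the mean fidelity $F$ of a local scheme. We call a scheme
\emph{sequential} if the copies are measured one after another, once each, by
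arbitrary positive operator valued measures (POVMs) that may depend on the
earlier results. The schemes of~\cite{bbm,bmm} are of this kind. A general
LOCC scheme may also measure a copy weakly and return to it later. Let
$\Delta_{\rm seq}$ and $\Delta_{\rm LOCC}$ be the infimum of $\Delta$ over
each class. We prove that, for all sufficiently large $N$,
\begin{align}
 \frac{2-o(1)}{N^3}&\le\Delta_{\rm seq}\le\frac{C}{N^3},
 \label{main-seq}\\
 \ee^{-CN}&\le\Delta_{\rm LOCC}\le\ee^{-\kappa N^{1/5}}.
 \label{main-locc}
\end{align}
Here and below $C$ and $\kappa$ are positive constants, independent of $N$,
whose values may change from line to line.

The upper bound in~(\ref{main-seq}) uses only von Neumann measurements. The
optimal fidelity in the class considered in~\cite{bbm} is thus
$1-1/N+2/N^2+O(1/N^3)$. Since one more copy raises $F_{\rm CM}$ by about
$1/N^2$, adaptive Stern-Gerlach measurements on $N+1$ copies outperform every
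CM on $N$ copies when $N$ is large. Equation~(\ref{main-locc}) shows that
sequential schemes are nevertheless not optimal among LOCC schemes, and that
the latter reproduce the whole expansion of $F_{\rm CM}$ in powers of $1/N$.
The idea of going back and forth between copies with weak measurements appears
already in~\cite{pw}, and two-way communication is known to help in state
discrimination~\cite{twoway}.

We begin with an exact expression for the gap. Let $x$ be the complete record
of a scheme, including any random choices, and let $\ket M$ be the guess made
from $x$. Then $F=\E\,|\ip Mn|^2$, where $\E$ is the average over $\vec n$ and
$x$. Every POVM element of an LOCC scheme is a sum of rank one product
operators. Splitting outcomes while keeping the guess does not change $F$, so
we may take the elements to be $\gamma_x\bigotimes_k\ket{m_k}\bra{m_k}$, with
unit vectors $\ket{m_k}$ that depend on $x$. The probability of $x$ is
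$|\varphi_x(n)|^2$, where
\begin{equation}
 \varphi_x=\sqrt{\gamma_x}\prod_{k=1}^N\ip{m_k}{n}
 =\sum_{l=0}^N e_l\,X^{N-l}Y^l
 \label{phi}
\end{equation}
is a Majorana polynomial~\cite{majorana} in $X=\ip Mn$ and
$Y=\ip{M^\perp}{n}$. Sums over $x$ stand for integrals where necessary.

Write $\|\chi\|^2=\int dn\,|\chi(n)|^2$, with $dn$ the normalized measure on
the sphere. Under $dn$, $|Y|^2$ is uniform on $[0,1]$, and the monomials
$X^{\nu-l}Y^l$ of a given degree $\nu$ are orthogonal, with squared norms
$[(\nu+1)\binom{\nu}{l}]^{-1}$. This holds in any basis, so every homogeneous
polynomial of degree $\nu$ obeys
\begin{equation}
 |\chi(n)|^2\le(\nu+1)\|\chi\|^2 .
 \label{sup}
\end{equation}
With $q_l=|e_l|^2/\binom Nl$ we also find
\begin{gather}
 \|\varphi_x\|^2=\frac{\sum_l q_l}{N+1},\qquad
 \|\partial_Y\varphi_x\|^2=\sum_l l\,q_l,\nonumber\\
 \|Y\varphi_x\|^2=\frac{\sum_l(l+1)q_l}{(N+1)(N+2)} .
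 \label{norms}
\end{gather}
Since $\sum_x\|\varphi_x\|^2=1$ and $\sum_x\|Y\varphi_x\|^2=1-F$, it follows
that
\begin{gather}
 (N+1)(N+2)\,\Delta=\sum_x\|\partial_Y\varphi_x\|^2=\E\,|T|^2,
 \label{gap}\\
 T=\frac{\partial_Y\varphi_x}{\varphi_x}
 =\sum_{k=1}^N\frac{\ip{m_k}{M^\perp}}{\ip{m_k}{n}} .\nonumber
\end{gather}
One may read~(\ref{gap}) as a Bayesian Cram\'er-Rao inequality~\cite{gl} with
its remainder kept.

Although $T$ is unbounded, very rare events can be ignored in~(\ref{gap}). To
see this, let $y_k=|\ip{m_k}{n}|^2$ and write $\varphi_x=\ip{m_k}{n}\chi$.
Equation~(\ref{norms}) in degree $N-1$ gives
$\|\varphi_x\|^2\ge\|\chi\|^2/(N+1)$. By~(\ref{sup}), the posterior density
$|\varphi_x|^2/\|\varphi_x\|^2$ is then at most $N(N+1)y_k$. For any event
$\mathcal B$ and any $\tau>0$, separating $y_k\ge\tau$ from $y_k<\tau$ gives
$\E(\ind_{\mathcal B}/y_k)\le\Pr(\mathcal B)/\tau+N(N+1)\tau$. We optimize
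$\tau$ and use $|T|^2\le N\sum_k1/y_k$ to obtain
\begin{equation}
 \E\big(|T|^2\ind_{\mathcal B}\big)\le3N^3\sqrt{\Pr(\mathcal B)} .
 \label{rare}
\end{equation}
Probabilities will be bounded with two standard inequalities~\cite{conc},
applied to each real component. A sum of $k$ martingale increments bounded by
one exceeds $\lambda$ in modulus with probability at most
$2\ee^{-\lambda^2/(2k)}$ (Azuma). For a sum of independent centered variables
bounded by two, with total variance $V$, this probability is at most
$2\ee^{-\lambda^2/(2V+4\lambda/3)}$ (Bernstein).

Our schemes are best described in stereographic coordinates. Given a basis
$\{\ket0,\ket1\}$, let $\ket n\propto\ket0+z\ket1$,
$\bra{m_k}\propto\bra0+w_k\bra1$ and $\bra M\propto\bra0+c\bra1$. Then
\begin{equation}
 |T|=\sqrt{\frac{1+|z|^2}{1+|c|^2}}\;
 \bigg|\sum_{k=1}^N\frac{w_k-c}{1+w_kz}\bigg| .
 \label{Tw}
\end{equation}
If $z$ is small, we can make $T$ small by cancelling the first few moments
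$\sum_k(w_k-c)^l$. The choice of the guess takes care of $l=1$. Cancelling
$l=2$ \emph{on average} is the condition behind the Fisher-symmetric
measurements of~\cite{li}, and a similar sum measures the squeezing in
adaptive homodyne detection~\cite{wk}. We will instead cancel the moments of
the record that has \emph{actually occurred}.

Consider first the sequential schemes. The lower bound in~(\ref{main-seq})
comes from the first measurement alone. Let its rank one elements have traces
$\omega_i$, so that $\sum_i\omega_i=2$. If $x$ begins with the result $i$,
then $\varphi_x=\sqrt{\omega_i}\,\ip{m_1}{n}\chi_x(n)$, where $\ket{m_1}$
depends only on $i$. The sum of $|\chi_x(n)|^2$ over these $x$ is one for
every $\ket n$, because the rest of the scheme is a measurement on $N-1$
copies. The derivative of $\varphi_x$ at the point $\ket{m_1^\perp}$ in the
direction $\ket{m_1}$ is $D_x=\sqrt{\omega_i}\,\chi_x(m_1^\perp)$. Hence
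\begin{equation}
 \sum_x|D_x|^2=2 .
 \label{sumrule}
\end{equation}

Let $s=|\ip{M}{m_1^\perp}|=|\ip{m_1}{M^\perp}|$. At $\ket{m_1^\perp}$ we have
$|\partial_Y\varphi_x|=s|D_x|$, so~(\ref{sup}) gives
\begin{equation}
 s|D_x|\le\sqrt N\,\|\partial_Y\varphi_x\| .
 \label{near}
\end{equation}
A second bound is needed when $s$ is not close to one. Write
$\varphi_x=e_0X^N+\varphi'$. The first term contributes at most
$Ns^{N-1}|e_0|$ to $|D_x|$. The contribution of $\varphi'$ is its $l=1$
coefficient in the basis $\{\ket{m_1^\perp},\ket{m_1}\}$, whose modulus is at
most $\sqrt{N(N+1)}\,\|\varphi'\|$. Using~(\ref{norms}) for both terms,
\begin{equation}
 |D_x|\le\sqrt N\|\partial_Y\varphi_x\|+N\sqrt{N+1}\,s^{N-1}\|\varphi_x\| .
 \label{far}
\end{equation}
We apply~(\ref{near}) if $s^2\ge1-N^{-1/2}$ and~(\ref{far}) otherwise. In both
cases
$|D_x|\le[1+o(1)]\sqrt N\|\partial_Y\varphi_x\|+o(1)\|\varphi_x\|$, where the
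$o(1)$ terms depend only on $N$. The triangle inequality, together
with~(\ref{gap}) and~(\ref{sumrule}), now yields
$N(N+1)(N+2)\Delta\ge2-o(1)$, as claimed.

We next construct a sequential scheme with $\E|T|^2=O(1/N)$. Like those
of~\cite{gm,bbm} it has two stages, here with $N_1=N-N_2$ and
$N_2=2\lfloor N/4\rfloor$ copies. During the first stage we keep a running
estimate $\vec M_k$, starting from any $\vec M_0$. Copy $k$ is measured along
an axis drawn uniformly from the band $|\vec m\cdot\vec M_{k-1}|\le1/2$. Given
$\vec n$ and the past, the Bloch vector $\vec m_k$ of the result has density
$4y_k$ on this band, with respect to the normalized measure on the sphere.

Let $\Gamma_k$ be the matrix of second moments of the uniform distribution on
the band. Its eigenvalues are $11/24$, $11/24$ and $1/12$. The vector
$\vec R_k=\Gamma_k^{-1}\vec m_k$ thus has length at most $12$, and its
conditional mean is $\vec n$. We take $\vec M_k$ to be the direction of
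$\sum_{i\le k}\vec R_i$. The error $d_k=|\vec M_k-\vec n|$ is at most
$(2/k)|\sum_{i\le k}(\vec R_i-\vec n)|$. With $Z=1+\sqrt N\,d_{N_1}$, Azuma's
inequality gives
\begin{gather}
 \Pr(d_k>\lambda)\le6\,\ee^{-\kappa k\lambda^2},
 \label{azuma}\\
 \E\big(Z^q\,\big|\,\vec n,\ \mbox{first $k$ steps}\big)\le C_q\,k^q
 \label{Zcond}
\end{gather}
for $1\le k\le N_1$ and $q\ge1$. In~(\ref{Zcond}) we have bounded the first
$k$ terms of the sum by $13k$ and applied the inequality to the others. In
particular, every moment of $Z$ is bounded uniformly in $N$.

For the second stage, choose the basis in which $\ket0$ has Bloch vector
$\vec M_{N_1}$. Put $\tilde w_k=w_k$ if $|w_k|\le\sqrt N$ and $\tilde w_k=0$
otherwise, and define
\begin{equation}
 Q=\sum_{k\le N_1}\tilde w_k^2,\qquad p_l=\sum_{k\le N}\tilde w_k^l .
\end{equation}
We measure $N_2/2$ copies along each of two equatorial axes, with results
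$w_k=\pm\ee^{i\alpha}$ and $w_k=\pm\ee^{i\beta}$. Whatever the signs, they add
$(N_2/2)(\ee^{2i\alpha}+\ee^{2i\beta})$ to $p_2$, and this can be any point of
the disk of radius $N_2$. Rather than taking the axes orthogonal, as
in~\cite{bbm}, we choose the point closest to $-Q$. Then
$|p_2|=\max\{|Q|-N_2,0\}\le|Q|^2/N_2$. The guess is $c=p_1/N$.

By~(\ref{rare}) and~(\ref{azuma}) it is enough to bound $T$ on the event
$d_{N_1}\le1/8$, where $|z|\le d_{N_1}\le Z/\sqrt N$. We write $\|\cdot\|_q$
for the $L^q$ norm of a random variable restricted to this event. The sum
in~(\ref{Tw}) equals $(1+cz)W-p_1$, with
\begin{equation}
 W=\sum_k\frac{w_k}{1+w_kz}=p_1-zp_2+z^2p_3+\sum_k\epsilon_k .
\end{equation}
Here $\epsilon_k=-z^3w_k^4/(1+w_kz)$ if $|w_k|\le\sqrt N$, and
$\epsilon_k=w_k/(1+w_kz)$ otherwise. Since
$|1+cz|^2\le(1+|c|^2)(1+|z|^2)$, we get
\begin{equation}
 \frac{|T|}{C}\le\frac{Z(|p_1|^2+|Q|^2)}{N^{3/2}}+\frac{Z^2|p_3|}{N}
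 +\sum_k|\epsilon_k| .
\end{equation}
It therefore suffices to prove that
\begin{gather}
 \|Z^2p_1\|_4+\|Z^2Q\|_4+\|Z^2p_3\|_2=O(\sqrt N),\nonumber\\
 \textstyle\sum_k\|\epsilon_k\|_2=O(1/\sqrt N).
 \label{needed}
\end{gather}
Call step $k$ \emph{unsafe} if $k\le N_1$ and $d_{k-1}>1/4$, and \emph{safe}
otherwise. We bound the contributions of the two kinds of steps separately.

A safe step has $\vec m_k\cdot\vec n\ge-3/4$ and
$\vec m_k\cdot\vec M_{N_1}\ge-7/8$. Hence $|w_k|\le4$ and
$|\epsilon_k|\le CZ^3N^{-3/2}$, as required. Given $\vec n$ and the first
stage, the second-stage terms of $p_1$ and of $p_3$ are independent, with
modulus one and mean at most $Z/\sqrt N$ in modulus. Their sums are
$O(\sqrt N)$ in every $L^q$.

For the safe steps of the first stage, let $w_k'$ be the coordinate of
$\bra{m_k}$ in a basis $\{\ket n,\ket{n^\perp}\}$ that depends only on
$\vec n$. Up to phases, the two bases differ by a rotation of angle
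$O(d_{N_1})$. Thus $w_k=\ee^{i\vartheta}w_k'+O(Z/\sqrt N)$, with the same
$\vartheta$ for all $k$. For $l=1,2,3$, the conditional mean of $(w_k')^l$
vanishes by axial symmetry when $\vec M_{k-1}=\vec n$. At any safe step it is
$O(d_{k-1})$, because tilting the band changes it by a set of area
$O(d_{k-1})$ on which $w_k'$ is bounded. Given $\vec n$, whether a step is
safe is decided before it is taken. The sum of $(w_k')^l$ over safe steps is
therefore a martingale with bounded increments plus $O(\sum_kd_{k-1})$. By
Azuma's inequality and~(\ref{azuma}), both parts are $O(\sqrt N)$ in every
$L^q$, and so is the sum of $w_k^l$. H\"older's inequality takes care of the
factors $Z^2$ in~(\ref{needed}).

For an unsafe step let $h_k=\min\{y_k^{-1/2},\sqrt N\}$. We have
\[
 \sqrt{y_k}\le|\ip{m_k}{0}|+d_{N_1}\le\frac1{|w_k|}+\frac{Z-1}{\sqrt N}.
\]
This implies $|\tilde w_k|\le Zh_k$, and also $Zh_k\ge\sqrt N$ whenever
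$|w_k|>\sqrt N$. As $|w_k/(1+w_kz)|\le y_k^{-1/2}$, both forms of $\epsilon_k$
satisfy
\[
 |\epsilon_k|\le Z^6N^{-3/2}h_k^3\,y_k^{-1/2}.
\]
The conditional density of $y_k$ on $[0,1]$ is at most $4y$. Together
with~(\ref{azuma}) and~(\ref{Zcond}), this shows that for any function $g\ge0$
\begin{equation}
 \E\big[\ind_{k\ \rm unsafe}\,Z^qg(y_k)\big]
 \le C_q\,k^q\ee^{-\kappa k}\!\int_0^1\! dy\,y\,g(y).
\end{equation}
The integral is $O(N^2)$ for $g=h^8$ and for $g=h^6/y$, and it is $O(N)$ for
$g=h^6$. The unsafe part of step $k$ thus contributes at most
$Ck^6\ee^{-\kappa k}\sqrt N$ to the first line of~(\ref{needed}) and
$Ck^6\ee^{-\kappa k}/\sqrt N$ to the second. These bounds are summable in $k$,
which proves~(\ref{needed}) and completes the proof of~(\ref{main-seq}). The
random choice of axes is not essential. Since $F$ is an average over the
random seed, some fixed seed does at least as well.

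We now come to general LOCC schemes. The obstruction~(\ref{sumrule}) arises
because a sharp measurement puts a zero in the likelihood at a time when
$\vec n$ could be anywhere. We avoid it by locating $\vec n$ with weak
measurements. We then measure the copies gradually, so that the fluctuations
of the moments shrink from round to round and can always be corrected in the
next round.

Suppose that a copy has so far undergone the Kraus operator $\Lambda^{1/2}$,
with $\Lambda>0$. Any decomposition $\Lambda=\sum_i\Lambda_i$ into positive
operators defines a further local measurement, with Kraus operators
$\Lambda_i^{1/2}\Lambda^{-1/2}$. It replaces $\Lambda$ by $\Lambda_i$ with
probability $\bra n\Lambda_i\ket n/\bra n\Lambda\ket n$. Up to an irrelevant
factor, $\Lambda$ is one of the operators $\Lambda(c,v)$ defined by
\begin{equation}
 \bra n\Lambda(c,v)\ket n=\frac{|1+cz|^2+v|z|^2}{1+|z|^2} .
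 \label{effect}
\end{equation}
An untouched copy has $\Lambda(0,1)$. We call a copy \emph{open} if $v>0$, and
\emph{closed at $w$} if its operator is the rank one $\Lambda(w,0)$. It is
clear from~(\ref{effect}) that the average of $\Lambda(w,0)$ over any
distribution of $w$ with mean $c$ and variance $v$ is $\Lambda(c,v)$. For
example, an open copy can always be closed at one of the two points
$c\pm\sqrt v$.

Let $r=\lfloor N^{1/5}\rfloor$. In a preliminary round we measure each of the
three POVMs $\{1/2\pm\sigma_i/4\}$ on $r^3$ copies. Twice the mean results
form an unbiased estimate of $\vec n$, and its direction defines $\ket0$ for
the rest of the scheme. By Azuma's inequality,
\begin{equation}
 |z|\le1/r
 \label{located}
\end{equation}
except with probability $C\ee^{-\kappa r}$. The operators of these $3r^3$
copies have eigenvalues $1/4$ and $3/4$, so they satisfy $|c|^2+v\le3$. We
close each of them at its points $c\pm\sqrt v$, which gives $|w_k|\le3$.

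There follow $J=r^2$ rounds, labeled $j=0,\dots,J-1$. Their parameters are
\begin{gather}
 v_j=\ee^{-2j/r},\qquad \rho_j=4\sqrt{r\,v_j},\nonumber\\
 b=\frac{1}{1000\,r^2},\qquad a_l=2^{-l}+\frac1r .
\end{gather}
Note that $a_l\le1$, $a_{l-1}\le2a_l$ and $\sum_{l=1}^ra_l\le2$. At the start
of round $j$ all open copies have the same operator $\Lambda(c_j,v_j)$, with
$c_0=0$. Let $L$ be their number, and let
$\mu_l(c)=\sum_{\rm closed}(w_k-c)^l$. We aim to maintain the conditions
\begin{gather}
 |\mu_l(c_j)|\le Nb\,a_l\,\rho_j^{\,l}\qquad(1\le l\le r),\nonumber\\
 N-L\le3r^3+\frac{jN}{4r^2} .
 \label{inv}
\end{gather}
For large $N$ they imply $L\ge N/2$. They hold at $j=0$, because
$|\mu_l(0)|\le3r^3\,3^l$, whereas
$Nba_l\rho_0^l\ge10^{-3}r^3(2\sqrt r)^l$. If they ever fail, we close all the
copies and make an arbitrary guess.

To describe round $j$ we drop the index $j$ and mark $j+1$ with a prime. The
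new center is the mean position of all the copies, with the open ones counted
at $c$:
\begin{equation}
 c'=c+\mu_1(c)/N,\qquad |c'-c|\le b\,a_1\rho .
 \label{center}
\end{equation}
Expanding $(w_k-c')^l$ in powers of $c-c'$ and using~(\ref{inv}), we find for
$1\le l\le r$
\begin{align}
 |\mu_l(c')|&\le Nb\,a_l\rho^l(1+2b)^l+N(b\,a_1\rho)^l\nonumber\\
 &\le3Nb\,a_l\rho^l .
\end{align}
We now define
\begin{gather}
 t_l=-\frac{\mu_l(c')}{L\rho^l},\qquad
 \eta=\frac{v-v'+|c-c'|^2}{\rho^2-v'},\nonumber\\
 f(\theta)=\eta+2\,{\rm Re}\sum_{l=1}^rt_l\,\ee^{-il\theta}.
 \label{density}
\end{gather}
Then $|t_l|\le6ba_l$ and $\eta=[1+o(1)]/(8r^2)=[125+o(1)]\,b$. Here and in
what follows, the $o(\cdot)$ terms are uniform in $j$, $l$ and the previous
results. In particular, $\eta<1$ and $f\ge\eta-24b>0$.

Every open copy is measured according to the decomposition
\begin{align}
 \Lambda(c,v)={}&(1-\eta)\,\Lambda(c',v')\nonumber\\
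 &+\int_0^{2\pi}\frac{d\theta}{2\pi}\,f(\theta)\,
 \Lambda(c'+\rho\,\ee^{i\theta},0).
 \label{step}
\end{align}
To verify~(\ref{step}) we compare total weights, means and second moments. The
weights on the right add up to one. Equation~(\ref{center}) gives
$\mu_1(c')=L(c'-c)$, so the mean on the right is $c'+\rho t_1=c$. The second
moment about $c'$ is $(1-\eta)v'+\eta\rho^2$, which equals $v+|c-c'|^2$ by the
choice of $\eta$. Thus~(\ref{step}) is a legitimate local measurement. Most
copies stay open, with a slightly smaller $v$. The few that close do so on a
circle, with an angular distribution designed to cancel the existing moments.
(The integral may be replaced throughout by an average over $2r+2$ equally
spaced angles, so finitely many outcomes suffice.)

Let us show that the round preserves~(\ref{inv}) with high probability. We
condition on $\vec n$ and the past, and assume~(\ref{located}). The open
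copies then give independent, identically distributed results.
By~(\ref{center}), the center travels a total distance of at most
$Jb\rho_0=\rho_0/1000$ during the whole scheme. Since $\rho_0=4\sqrt r$, the
quantities $|cz|$, $|c'z|$, $\rho|z|$ and $\sqrt v\,|z|$ are all at most
$4/\sqrt r$. A copy closes at the angle $\theta$ with probability density
$f(\theta)g(\theta)/(2\pi)$, where
\[
 g(\theta)=\frac{|1+c'z+\rho z\ee^{i\theta}|^2}{|1+cz|^2+v|z|^2}
 =g_0+g_1\ee^{i\theta}+g_1^*\ee^{-i\theta},
\]
with $g_0=1+o(1)$ and $g_1=o(1)$.

For each open copy, let $\xi_l=\ee^{il\theta}$ if it closes and $\xi_l=0$ if
it does not. Setting $t_0=\eta$ and $t_{r+1}=0$, the mean of $\xi_l$ for
$1\le l\le r$ is
\begin{equation}
 g_0t_l+g_1t_{l+1}+g_1^*t_{l-1}=t_l+o(ba_l),
\end{equation}
because $t_{l-1}$, $t_l$ and $t_{l+1}$ are all $O(ba_l)$. After the round, the
$l$th moment about $c'$ is
\begin{equation}
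 \mu_l(c')+\rho^l\sum_{\rm open}\xi_l=\rho^l\sum_{\rm open}(\xi_l-t_l),
 \label{newmoment}
\end{equation}
where the sums run over the $L$ copies that entered the round. The last sum
has mean $o(Nba_l)$ and variance at most $CNb$. By Bernstein's inequality, the
probability that it deviates from its mean by more than
$Nba_l/4\ge Nb/(4r)$ is at most
\[
 C\ee^{-\kappa Nb/r^2}\le C\ee^{-\kappa r},
\]
where we have used $N\ge r^5$. Otherwise~(\ref{newmoment}) has modulus at most
$[1/4+o(1)]Nba_l\rho^l$. This is smaller than $Nba_l(\rho')^l$, since
$(\rho/\rho')^l\le\ee<4$.

The number of copies that close in the round has mean at most
$[1+o(1)]N/(8r^2)$. By the same inequality, it exceeds $N/(4r^2)$ with
probability at most $C\ee^{-\kappa r}$. Summing over $l$ and $j$, we conclude
that, except with probability $Cr^3\ee^{-\kappa r}$,
condition~(\ref{located}) holds and~(\ref{inv}) holds for every $j\le J$.

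After the last round we close the remaining copies at $c_J\pm\sqrt{v_J}$ and
guess $c=c_J$. Outside the exceptional event, the numbers $u_k=w_k-c$ of all
$N$ copies obey $|u_k|\le2\rho_0$ and
\begin{equation}
 \Big|\sum_{k=1}^Nu_k^l\Big|\le2N\rho_J^{\,l}\quad(1\le l\le r),
\end{equation}
with $\rho_J=4\sqrt r\,\ee^{-r}$. In terms of $\zeta=z/(1+cz)$, the sum
in~(\ref{Tw}) is $(1+cz)^{-1}$ times
\begin{equation}
 \sum_{l=1}^r(-\zeta)^{l-1}\sum_ku_k^l
 +(-\zeta)^r\sum_k\frac{u_k^{r+1}}{1+u_k\zeta} .
\end{equation}
For large $N$ we have $|\zeta|\le2/r$ and $|u_k\zeta|\le16/\sqrt r\le1/\ee$,
so that $|T|\le CN\sqrt r\,\ee^{-r}$. Using~(\ref{rare}) for the exceptional
event, we finally obtain from~(\ref{gap})
\begin{equation}
 \Delta\le Cr\,\ee^{-2r}+CNr^{3/2}\ee^{-\kappa r},
\end{equation}
which proves the upper bound in~(\ref{main-locc}).

It remains to see that the gap cannot decay faster than exponentially. The
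argument applies to every separable measurement on $N\ge2$ copies. Let
$\alpha_k=\ip{m_k}{M}$ and $\beta_k=\ip{m_k}{M^\perp}$. Taking the trace of the
completeness relation, first alone and then with the singlet projector of the
first two copies, gives
\[
 \sum_x\gamma_x=2^N,\qquad
 \sum_x\gamma_x|\alpha_1\beta_2-\alpha_2\beta_1|^2=2^{N-1}.
\]
The squared modulus never exceeds one, and it is at most $1/4$ if
$|\beta_1|,|\beta_2|<1/4$. Hence the outcomes with some $|\beta_k|\ge1/4$ carry
a total weight $\sum\gamma_x\ge2^N/3$.

For such an outcome let $A=\sum_{l\ge1}|e_l|$. The polynomial~(\ref{phi})
vanishes at $(X,Y)=(\beta_k,-\alpha_k)$, so $|e_0|\le4^NA$. On the other hand,
Jensen's formula on the circle $X=1$, $|Y|=1$ gives
\[
 |e_0|+A\ge\sqrt{\gamma_x}\prod_k\max\{|\alpha_k|,|\beta_k|\}
 \ge\sqrt{\gamma_x}\,2^{-N/2}.
\]
Therefore $A^2\ge\gamma_x32^{-N}/4$. From~(\ref{norms}) we have
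$\|\partial_Y\varphi_x\|^2\ge2^{-N}A^2/N$, and~(\ref{gap}) yields
\begin{equation}
 \Delta\ge\frac{32^{-N}}{12N(N+1)(N+2)} .
\end{equation}
This completes the proof of~(\ref{main-locc}). Both~(\ref{main-seq})
and~(\ref{main-locc}) also hold for the worst-case fidelity, since a common
random rotation of all the measurements and of the guess makes the fidelity
independent of $\vec n$.

In summary, LOCC schemes attain the collective bound for a completely unknown
pure qubit state to all orders in $1/N$. Schemes that measure each copy once
attain it through order $1/N^2$ and necessarily miss it at order $1/N^3$. For
large $N$, almost all of their loss is thus due to not revisiting the copies,
rather than to the absence of entangling operations. These results are
asymptotic. We have not optimized the constants, and the multi-round scheme is
not intended for small samples. The coefficient of $1/N^3$ in
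$\Delta_{\rm seq}$ remains open, as does the true decay of
$\Delta_{\rm LOCC}$ between the two bounds in~(\ref{main-locc}).

\end{document}
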